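# One sensor suffices: Lipschitz stability for mean field games with common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao and Lü proved that a solution of a mean field game system with common noise depends Lipschitz continuously on the initial density, the terminal cost and the entire terminal density. We show that, when the common noise is present, the terminal density can be replaced by one real random variable, for example the terminal mass of one arbitrarily small ball. No monotonicity or small-time condition is needed. This measurement cannot be dropped, and without common noise no fixed finite family of such measurements suffices. We also show that the density at a single point identifies the initial density and, for uniformly concave Hamiltonians, the terminal cost or an arbitrary source term.

## 1. Introduction

### 1.1 Setting

Let $X$ be $\mathbb R^n$ or $\mathbb T^n=\mathbb R^n/\mathbb Z^n$. Let $W$ be an $n$-dimensional Brownian motion with augmented natural filtration $\mathbb F=(\mathcal F_t)$, and write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. Fix $T>0$ and $\beta\in\mathbb R$, and put $\hat\beta=(1+\beta^2)/2$. On $(0,T)\times X$ we study

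$$
\begin{aligned}
d\rho&=[\hat\beta\Delta\rho-\operatorname{div}(\rho b)]\,dt-\beta\nabla\rho\cdot dW,\\
du&=-[\hat\beta\Delta u+\beta\operatorname{div}U+H]\,dt+U\cdot dW .
\end{aligned}\tag{1}
$$

Here $b$ and $H$ are progressively measurable functions of $(t,\omega,x,p;\rho(t))$, evaluated at $p=\nabla u(t,x)$. In a game $b=\pm\nabla_pH$, according to the sign convention, but we do not require this relation.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(X)$, and $\|w\|_{-1}=\|(1-\Delta)^{-1/2}w\|$. Given two weak solutions $(\rho_i,u_i,U_i)$, $i=1,2$, let $b_i,H_i$ be the coefficients evaluated along them. Set $\bar\rho=\rho_1-\rho_2$, $\bar u=u_1-u_2$ and $\bar U=U_1-U_2$.

Fix $M\ge1$. The pair of solutions is **admissible** if it lies in the usual energy class,
$$\rho_1,\rho_2,\bar u\in L^2(\Omega;C([0,T];L^2))\cap L^2_{\mathbb F}(0,T;H^1),\qquad \bar U\in L^2_{\mathbb F}(0,T;L^2),$$
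and, for a.e. $(t,\omega)$,
$$
\|\rho_i\|_\infty+\|b_i\|_\infty\le M,\qquad
\|b_1-b_2\|+\|H_1-H_2\|\le M(\|\bar\rho\|+\|\nabla\bar u\|).\tag{A}
$$
Condition (A) allows local, nonlocal and nonseparable couplings. It requires no regularity of the coefficients in $(t,x)$. We measure the distance between the solutions by
$$
\mathcal E(s)^2=\mathbb E\Big[\sup_{s\le t\le T}\big(\|\bar\rho\|^2+\|\bar u\|^2\big)+\int_s^T\big(\|\nabla\bar\rho\|^2+\|\nabla\bar u\|^2+\|\bar U\|^2\big)dt\Big].
$$

### 1.2 Previous results

The natural data $\rho(0)$ and $u(T)$ need not determine a solution (see [1] and Theorem 4 below). One therefore asks which additional measurement does.

Without common noise, Klibanov and Averboukh [7] proved Lipschitz stability from $\rho(0)$, $u(T)$ and $\rho(T)$. Hölder stability from $u(T)$ and $\rho(T)$ was proved by Klibanov, Li and Liu [8] and by Liu and Yamamoto [11], and for degenerate diffusions by Chorfi et al. [3]. Lipschitz estimates from interior or lateral observations over a whole time interval are in [6, 11]. Geng, Liu and Song [5] recently treated the master equation, also without common noise. In all these results the measurements are functions.

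With common noise, the best results known to me are those of Liao and Lü [10]. They take $X=\mathbb R^n$, $0\le\beta\le1$ and
$$H=B(t,x,p)+G(t,x)+F\Big(\int K(t,x,y)\rho(y)\,dy,\ \rho(x)\Big),$$
with $B$ of class $C^3$. They assume a priori bounds for $u_i$ in $W^{2,\infty}$ and for $\rho_i$ in $W^{1,\infty}$. Their assumptions and their coefficient bounds [10, (3.7)] imply (A). Their main theorem, written with the mean square norms that its proof gives, is
$$
\|(\bar\rho,\bar u)\|_{L^2_{\mathbb F}(0,T;H^1)}\le C\big(\|\bar\rho(0)\|_{H^1}+\|\bar u(T)\|_{L^2(\Omega;H^1)}+\|\bar\rho(T)\|_{L^2(\Omega;L^2)}\big).\tag{2}
$$
They also prove Hölder stability from $u(T)$ and $\rho(T)$. Finally, they prove uniqueness for a source whose unknown factor is independent of $x_1$, using terminal data and lateral data of $\rho$ and $u$ on two hyperplanes.

### 1.3 New results

Call $\varphi\in L^2(X)$ a **sensor** if its Fourier transform is nonzero almost everywhere (at every frequency, on $\mathbb T^n$). On $\mathbb R^n$, the indicator of any bounded set of positive measure is a sensor, because its Fourier transform is real analytic. On $\mathbb T^n$, the indicator of any box with irrational side lengths less than $1$ is a sensor.

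**Theorem 1 (one scalar measurement).** *Let $\beta\ne0$, let $\varphi$ be a sensor, and let $\rho_0\in L^2(X)$. There are $q\in[1,\infty)$ and $C$, depending only on $n,T,M,\beta,\varphi,\rho_0$, with the following property. Consider an admissible pair with $\rho_2(0)=\rho_0$. Write $\bar u(T)=g+h$, where $g,h$ are $\mathcal F_T$-measurable and $\|g\|_{H^1}\le M\|\bar\rho(T)\|_{-1}$ a.s. Then*
$$
\mathcal E(0)\le C\Big(\|\bar\rho(0)\|+\|h\|_{L^{2q}(\Omega;L^2)}+\Big\|\int_X\bar\rho(T,x)\varphi(x)\,dx\Big\|_{L^{2q}(\Omega)}\Big).\tag{3}
$$
*On $\mathbb T^n$ one can take $q=1$, and $C$ is independent of $\rho_0$.*

The choice $g=0$, $h=\bar u(T)$ is the setting of (2). The term $g$ also allows terminal costs that depend on the terminal density.

The proof starts from the following estimate. It implies (2), and it holds for every $\beta$, with weaker hypotheses, weaker data norms and a stronger left side.

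**Theorem 2.** *Let $\beta\in\mathbb R$ and $D=\|\bar u(T)\|_{L^2(\Omega;L^2)}+\|\bar\rho(T)\|_{L^2(\Omega;H^{-1})}$. Every admissible pair satisfies*
$$
\mathcal E(0)\le C(\|\bar\rho(0)\|+D),\qquad 
\mathcal E(s)\le C_s\big(D+\|\bar\rho(0)\|^{1-\theta}D^\theta\big)\quad(0<s<T).
$$
*Here $C$ depends only on $T,M,\beta$, while $C_s$ and $\theta\in(0,1)$ also depend on $s$.*

The next theorem uses the density at one point and no initial data. Parts (b) and (c) assume that, for a fixed sign $\varsigma\in\{\pm1\}$ and a.e. $(t,\omega,x)$,
$$
|b_1-b_2|\le M|\nabla\bar u|,\qquad \varsigma\,(b_1-b_2)\cdot\nabla\bar u\ge M^{-1}|\nabla\bar u|^2.\tag{B}
$$
In the model of [10], this holds if $B$ is uniformly concave in $p$ for $p$ in bounded sets.

**Theorem 3 (one point).** *Let $\beta\neq0$ and $x_0\in X$. Suppose that the $\rho_i(t)$ are probability densities, positive a.e. for $t>0$.*

*(a) Put $d=\|\bar u(T)\|_{L^2(\Omega;L^2)}+\|\bar\rho(T,x_0)\|_{L^\infty(\Omega)}^{1/2}$. Every admissible pair satisfies $\mathcal E(s)\le C_s(d+d^\theta)$ for $0<s<T$. If $d=0$, the solutions coincide on $[0,T]$.*

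*(b) Let $X=\mathbb R^n$. Suppose that an admissible pair satisfies (B) and that $\bar u(T)$ is a deterministic element of $H^2$. If $\rho_1(T,x_0)=\rho_2(T,x_0)$ a.s., then the solutions coincide. In particular, their initial densities and terminal costs coincide.*

*(c) Let $X=\mathbb R^n$. Let the two solutions correspond to Hamiltonians $H+G_1$ and $H+G_2$, with $G_1-G_2\in L^2_{\mathbb F}(0,T;L^2)$. Assume the energy class, the first bound in (A), and (B). If $\rho_1(t,x_0)=\rho_2(t,x_0)$ a.s. for each $t\in(0,T)$, then $G_1=G_2$.*

The last theorem shows that Theorem 1 needs both the common noise and the measurement.

**Theorem 4 (sharpness).** *(a) Let $\beta=0$ and $\varphi_1,\dots,\varphi_N\in L^2(X)$. There is a Hamiltonian*
$$H=-\tfrac12|p|^2+G(t,x)+\int K(t,x,y)\rho(y)\,dy,\qquad K\in L^\infty(0,T;L^2(X\times X)),$$
*such that (1), with $b=\nabla_pH$, has two distinct solutions which are admissible for some $M$ and satisfy $\bar\rho(0)=0$, $\bar u(T)=0$ and $\langle\bar\rho(T),\varphi_k\rangle=0$ for all $k$.*

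*(b) For every $\beta$ there is a Hamiltonian of this form, with adapted $G$ and $K$, and an admissible pair of distinct solutions with $\bar\rho(0)=0$ and $\bar u(T)=0$.*

As in [10], a measurement is a random variable, known as a function of the common noise. We do not claim recovery from a single realization. The constants in Theorem 1 come from a compactness argument and are not explicit. On $\mathbb R^n$, our proof of (3) needs a moment higher than the second.

The mechanism is as follows. In the frame moving with the common noise, the density changes little during a short final time interval. In that frame the sensor makes an independent Gaussian displacement, which can take it anywhere. One sensor therefore carries the information of all its translates.

## 2. The moving frame

We use the standard change of variables of [2, Chapter 4]. For a random field $w$, let $w^\sharp(t,x)=w(t,x+\beta W_t)$. This preserves spatial Lebesgue and Sobolev norms. Put
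$$
m_i=\rho_i^\sharp,\quad r=\bar\rho^\sharp,\quad v=\bar u^\sharp,\quad V=(\bar U+\beta\nabla\bar u)^\sharp,\quad e=(b_1-b_2)^\sharp,\quad f=(H_1-H_2)^\sharp .
$$

For $\zeta\in C_c^\infty(X)$, the process $\zeta_t=\zeta(\cdot-\beta W_t)$ satisfies $d\zeta_t=\frac12\beta^2\Delta\zeta_t\,dt-\beta\nabla\zeta_t\cdot dW$. Apply Itô's product rule to $\langle\rho_i,\zeta_t\rangle$ and $\langle\bar u,\zeta_t\rangle$. The cross-variation terms are $-\beta^2\langle\rho_i,\Delta\zeta_t\rangle dt$ and $-\beta\langle\bar U,\nabla\zeta_t\rangle dt$. Since $\hat\beta-\beta^2/2=1/2$, we obtain
$$
\begin{aligned}
\partial_tm_i&=\tfrac12\Delta m_i-\operatorname{div}(m_ib_i^\sharp),\\
\partial_tr&=\tfrac12\Delta r-\operatorname{div}j,\qquad j=b_1^\sharp r+m_2e,\\
dv&=-(\tfrac12\Delta v+f)\,dt+V\cdot dW .
\end{aligned}\tag{4}
$$
The first two equations hold path by path. Set $y=(\|r\|^2+\|\nabla v\|^2)^{1/2}$ and $L=3M^2$. By (A),
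$$
\|e\|,\ \|f\|,\ \|j\|\le Ly.\tag{5}
$$

Let $P_t=\exp(t\Delta/2)$. We have the energy identity
$$\frac d{dt}\|r\|^2+\|\nabla r\|^2=2\langle j,\nabla r\rangle,$$
and the same identity holds for $r(t)-P_{t-s}r(s)$. Hence, for $s\le t$,
$$
\|r(t)\|^2\le\|r(s)\|^2+\int_s^t\|j\|^2,\qquad \|r(t)-P_{t-s}r(s)\|^2\le\int_s^t\|j\|^2.\tag{6}
$$
The mild form of the backward equation is
$$
v(t)=\mathbb E_t\tilde v(t),\qquad \tilde v(t)=P_{T-t}v(T)+\int_t^TP_{s-t}f(s)\,ds.\tag{7}
$$
Plancherel's theorem and the Cauchy–Schwarz inequality give
$$
\int_0^\infty\|\nabla P_tw\|^2dt\le\|w\|^2,\qquad \Big\|\nabla\int_t^TP_{s-t}f(s)\,ds\Big\|^2\le\int_t^T\|f\|^2ds.\tag{8}
$$

We also have
$$
\mathcal E(s)^2\le C\,\mathbb E\Big[\|r(s)\|^2+\|v(T)\|^2+\int_s^Ty^2dt\Big],\qquad C=C(T,M,\beta).\tag{9}
$$
Indeed, the energy identity controls the terms involving $r$. For $t\ge s$, (7) gives $\|v(t)\|\le\mathbb E_t[\|v(T)\|+\int_s^T\|f\|]$, so Doob's inequality controls $\sup_t\|v\|$. Itô's formula for $\|v\|^2$ (see [9]) gives
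$$\mathbb E\int_s^T(\|\nabla v\|^2+\|V\|^2)\,dt\le\mathbb E\|v(T)\|^2+2\,\mathbb E\int_s^T\langle f,v\rangle\,dt .$$
Since $\bar U^\sharp=V-\beta\nabla v$, (9) follows.

## 3. Proof of Theorem 2

We use a classical double exponential weight, applied to deterministic games in [11], but we work one derivative lower. Let
$$\psi(t)=\lambda \mathrm e^{\mu t},\qquad \mu=33L^2,\qquad\lambda\ge1 .$$
Then $\psi''=\mu\psi'$ and $\psi'\ge\mu$.

**The forward equation.** Fix a frequency $\xi$ and put $a=(1+|\xi|^2)/2$. Let $\sigma=r/2-\operatorname{div}j$, so that $\|\sigma\|_{-1}\le2Ly$. The function $z(t)=\mathrm e^{\psi}\hat r(t,\xi)$ solves $z'+(a-\psi')z=\mathrm e^\psi\hat\sigma$. Therefore
$$\mathrm e^{2\psi}|\hat\sigma|^2\ge(a-\psi')^2|z|^2+(a-\psi')(|z|^2)'.$$
Integrating by parts in time,
$$
\int_0^T\big[(a-\psi')^2+\mu\psi'\big]|z|^2dt\le\int_0^T\mathrm e^{2\psi}|\hat\sigma|^2dt+a|z(0)|^2+\psi'(T)|z(T)|^2 .
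$$
The bracket is at least $\mu a/2$. If $a\le2\psi'$, this follows from its second term. If $a>2\psi'$, then $(a-\psi')^2\ge(a/2)\psi'\ge\mu a/2$. Divide by $\mu a/2$ and integrate (or sum) over $\xi$:
$$
\int_0^T\mathrm e^{2\psi}\|r\|^2dt\le\frac{16L^2}\mu\int_0^T\mathrm e^{2\psi}y^2dt+\frac2\mu \mathrm e^{2\lambda}\|r(0)\|^2+4\psi(T)\mathrm e^{2\psi(T)}\|r(T)\|_{-1}^2.\tag{10}
$$

**The backward equation.** Since $-\partial_t\tilde v=\frac12\Delta\tilde v+f$,
$$
\frac d{dt}\big(\mathrm e^{2\psi}\|\tilde v\|^2\big)=\mathrm e^{2\psi}\big(2\psi'\|\tilde v\|^2+\|\nabla\tilde v\|^2-2\langle f,\tilde v\rangle\big)\ge \mathrm e^{2\psi}\Big(\|\nabla\tilde v\|^2-\frac{\|f\|^2}{2\mu}\Big).
$$
By (5), (7) and Jensen's inequality,
$$
\mathbb E\int_0^T\mathrm e^{2\psi}\|\nabla v\|^2dt\le\frac{L^2}{2\mu}\,\mathbb E\int_0^T\mathrm e^{2\psi}y^2dt+\mathrm e^{2\psi(T)}\,\mathbb E\|v(T)\|^2.\tag{11}
$$

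**Conclusion.** Add (11) to the expectation of (10). The coefficients of the $y^2$ integral on the right add up to $1/2$. Hence
$$
\mathbb E\int_0^T\mathrm e^{2\psi}y^2dt\le \mathrm e^{2\lambda}\|r(0)\|^2+8\,\mathrm e^{3\psi(T)}D^2.\tag{12}
$$
Taking $\lambda=1$ and using (9) proves the first estimate.

For the second, put $c_1=2(\mathrm e^{\mu s/2}-1)$, $c_2=3\mathrm e^{\mu T}$ and $\theta=c_1/(c_1+c_2)$. By (12),
$$\mathbb E\int_{s/2}^Ty^2dt\le \mathrm e^{-c_1\lambda}\|r(0)\|^2+8\,\mathrm e^{c_2\lambda}D^2 .$$
Choose $\lambda=1+\frac2{c_1+c_2}\log^+(\|r(0)\|/D)$, or let $\lambda\to\infty$ if $D=0$. The right side is then at most $C_s(D+\|r(0)\|^{1-\theta}D^\theta)^2$. Averaging (6) over starting times in $(s/2,s)$ gives
$$\|r(s)\|^2\le(2/s+L^2)\int_{s/2}^sy^2dt.$$
Now apply (9). ∎

## 4. Proof of Theorem 1

For $w\in L^2(X)$ define
$$(\Phi w)(z)=\int_Xw(x)\varphi(x+z)\,dx,\qquad z\in X .$$
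This function is continuous and bounded by $\|\varphi\|\|w\|$. Since $\varphi$ is a sensor, $\Phi w=0$ implies $w=0$. The measurement discrepancy is
$$
Y:=\langle\bar\rho(T),\varphi\rangle=(\Phi r(T))(\beta W_T).\tag{13}
$$

On $\mathbb R^n$, let $X_k$ be the ball of radius $k$ about $0$. For $R\ge1$ let $\eta_R=\eta(\cdot/R)$, where $\eta$ is smooth, $0\le\eta\le1$, $\eta=0$ on $X_1$ and $\eta=1$ outside $X_2$. On $\mathbb T^n$, let $X_k=\mathbb T^n$ and $\eta_R=0$.

### 4.1 Reduction to a bounded set of translates

**Lemma 5.** *There are deterministic numbers $\gamma(R)$, tending to $0$ as $R\to\infty$, such that a.s.*
$$\|\eta_Rr(T)\|_{-1}^2\le C\|r(0)\|^2+\gamma(R)\int_0^Ty^2dt .$$
*The constant $C$ and the function $\gamma$ depend only on $n,T,M,\rho_0$.*

*Proof.* Only $X=\mathbb R^n$ needs proof. If $\partial_tw=\frac12\Delta w-\operatorname{div}J$, then
$$
\partial_t(\eta_Rw)=\tfrac12\Delta(\eta_Rw)-\operatorname{div}(\eta_RJ)+\Theta,\qquad \|\Theta\|_{-1}\le CR^{-1}(\|w\|+\|J\|),\tag{14}
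$$
where $\Theta=-\operatorname{div}(w\nabla\eta_R)+\frac12w\Delta\eta_R+J\cdot\nabla\eta_R$.

First take $w=m_2$ and $J=m_2b_2^\sharp$. The $L^2$ energy identity and Gronwall's lemma give $\|m_2(t)\|\le C\|\rho_0\|$. Applied to (14), they give
$$\sup_t\|\eta_Rm_2(t)\|^2\le C\big(\|\eta_R\rho_0\|^2+R^{-2}\|\rho_0\|^2\big).$$
Since $|m_2|\le M$, interpolation yields $\sup_t\|\eta_Rm_2\|_{L^{n+2}}\le\gamma_0(R)$, with deterministic $\gamma_0(R)\to0$. By Hölder's inequality and the embedding $H^1\subset L^{2(n+2)/n}$,
$$\|\eta_Rm_2e\|_{-1}\le C\gamma_0(R)\|e\|\le C\gamma_0(R)\,y .$$

Now take $w=r$ and $J=j$, and put $z=\eta_Rr$. Then $\eta_Rj=b_1^\sharp z+\eta_Rm_2e$. Pairing (14) with $2(1-\Delta)^{-1}z$ gives
$$
\frac d{dt}\|z\|_{-1}^2+\|z\|^2\le\|z\|_{-1}^2+2M\|z\|\|z\|_{-1}+2\|\eta_Rm_2e\|_{-1}\|z\|+2\|\Theta\|_{-1}\|z\|_{-1}.
$$
By Young's inequality,
$$\frac d{dt}\|z\|_{-1}^2\le C\|z\|_{-1}^2+C(\gamma_0(R)^2+R^{-2})y^2.$$
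Gronwall's lemma and $\|z(0)\|_{-1}\le\|r(0)\|$ finish the proof. ∎

The next lemma is a version of Ehrling's compactness inequality.

**Lemma 6.** *For every $R\ge1$ and $\varepsilon>0$ there is an integer $k$ such that, for all $w\in L^2(X)$,*
$$\|(1-\eta_R)w\|_{-1}^2\le k\int_{X_k}|\Phi w|^2dz+\varepsilon\|w\|^2 .$$

*Proof.* Otherwise, for each $k$ there is a $w_k$ with $\|w_k\|=1$ that violates the inequality. Then
$$\int_{X_k}|\Phi w_k|^2\le1/k,\qquad \|(1-\eta_R)w_k\|_{-1}^2>\varepsilon.$$
Along a subsequence $w_k\rightharpoonup w$ in $L^2$, so $\Phi w_k\to\Phi w$ pointwise. Fatou's lemma gives $\Phi w=0$, hence $w=0$. Multiplication by $1-\eta_R$ is compact from $L^2$ to $H^{-1}$. Thus $\|(1-\eta_R)w_k\|_{-1}\to0$, a contradiction. ∎

### 4.2 An almost sure estimate near the terminal time

We will give large weight to rare Brownian increments, so an estimate in expectation is not enough. We need an almost sure bound whose main term is known before those increments occur.

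**Lemma 7.** *There are $C$ and $\delta_0\in(0,T/2]$, depending only on $M,T$, with the following property. For $0<\delta\le\delta_0$ and $\tau=T-\delta$, there is a random variable $Z\ge0$ such that*
$$
I:=\int_\tau^Ty^2dt\le C\delta\|r(\tau)\|^2+Z\quad\text{a.s.},\qquad \|Z\|_{L^q(\Omega)}\le6q\,\|h\|^2_{L^{2q}(\Omega;L^2)}\quad(1\le q<\infty).
$$

*Proof.* Write $h^\sharp=h(\cdot+\beta W_T)$ and put
$$\tilde\alpha(t)=\|\nabla P_{T-t}h^\sharp\|^2,\qquad\alpha(t)=\mathbb E_t\tilde\alpha(t),\qquad A_t=\int_\tau^t\alpha(s)\,ds .$$
By (8), $\int_\tau^T\tilde\alpha\le\|h\|^2$. We bound $A_T$ by Garsia's argument [4, Chapter VI]. Since $A$ is adapted, for every $\ell>0$,
$$
\begin{aligned}
\mathbb E(A_T\wedge\ell)^q&\le q\,\mathbb E\int_\tau^T\alpha(t)(A_t\wedge\ell)^{q-1}dt\\
&=q\,\mathbb E\int_\tau^T\tilde\alpha(t)(A_t\wedge\ell)^{q-1}dt\le q\,\mathbb E\big[\|h\|^2(A_T\wedge\ell)^{q-1}\big].
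\end{aligned}
$$
Apply Hölder's inequality and let $\ell\to\infty$. This gives $\|A_T\|_{L^q}\le q\|h\|^2_{L^{2q}(\Omega;L^2)}$.

Let $t\in[\tau,T]$. By (5) and (6), $\|r(t)\|^2\le\|r(\tau)\|^2+L^2I$. Conditioning on $\mathcal F_t$ replaces $I$ by $\mathbb E_tI$ in this inequality. By (7), (8) and the hypothesis on $g$,
$$\|\nabla v(t)\|^2\le3\alpha(t)+3M^2\,\mathbb E_t\|r(T)\|^2+3L^2\,\mathbb E_tI .$$
Consequently, for some $C_1=C_1(M)$,
$$
y(t)^2\le3\alpha(t)+C_1\|r(\tau)\|^2+C_1\mathbb E_tI.\tag{15}
$$

Define $\mathcal T\chi=C_1\int_\tau^T\mathbb E_t\chi\,dt$ for integrable random variables $\chi$, and choose $\delta_0$ with $C_1\delta_0\le\frac12$. The operator $\mathcal T$ is positive and has norm at most $\frac12$ on every $L^q(\Omega)$, $1\le q\le\infty$. It multiplies $\mathcal F_\tau$-measurable variables by $C_1\delta$. Integrating (15),
$$I\le3A_T+C_1\delta\|r(\tau)\|^2+\mathcal TI .$$
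Iterate this inequality. Since $\mathcal T^NI\to0$ in $L^1(\Omega)$, we get
$$I\le2C_1\delta\|r(\tau)\|^2+Z,\qquad Z=3\sum_{N\ge0}\mathcal T^NA_T.$$
Finally, $\|Z\|_{L^q}\le6\|A_T\|_{L^q}$. ∎

### 4.3 Completion of the proof

Write $\mathcal E=\mathcal E(0)$, which is finite.

**Step 1: reduction to translates.** Theorem 2 and the hypothesis on $g$ give
$$\mathcal E^2\le C\big(\|r(0)\|^2+\mathbb E\|h\|^2+\mathbb E\|r(T)\|_{-1}^2\big).$$
Split $r(T)=\eta_Rr(T)+(1-\eta_R)r(T)$ and apply Lemmas 5 and 6. We have $\mathbb E\int_0^Ty^2\le(1+T)\mathcal E^2$ and $\mathbb E\|r(T)\|^2\le\mathcal E^2$. So for $R$ large and $\varepsilon$ small, the terms containing $\gamma(R)$ and $\varepsilon$ can be absorbed. This gives $k$ and $C_2$ such that
$$
\mathcal E^2\le C_2\Big(\|r(0)\|^2+\mathbb E\|h\|^2+\mathbb E\int_{X_k}|\Phi r(T)|^2dz\Big).\tag{16}
$$
Both $k$ and $C_2$ are now fixed, before $\delta$ is chosen.

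**Step 2: freezing the density.** Let $\tau=T-\delta$ with $\delta\le\delta_0$. By (5) and (6),
$$\sup_z|\Phi r(T)-\Phi r(\tau)|\le\|P_\delta\varphi-\varphi\|\,\|r(\tau)\|+L\|\varphi\|\,I^{1/2}.$$
Lemma 7 therefore gives, a.s.,
$$
\sup_z|\Phi r(T)-\Phi r(\tau)|^2\le S:=\kappa(\delta)\|r(\tau)\|^2+CZ.\tag{17}
$$
Here $\kappa(\delta)=2\|P_\delta\varphi-\varphi\|^2+C\delta$, which tends to $0$ as $\delta\to0$.

**Step 3: averaging over the last increment.** Since $\beta\ne0$, the increment $\beta(W_T-W_\tau)$ has a continuous, strictly positive density $\Gamma$ on $X$. It is a Gaussian, periodized if $X=\mathbb T^n$. Put
$$\Lambda=\frac{\mathbf 1_{X_k}(\beta W_T)}{\Gamma(\beta W_T-\beta W_\tau)} .$$
The increment is independent of $\mathcal F_\tau$. So every nonnegative $\mathcal F_\tau$-measurable random function $\zeta$ on $X$ satisfies
$$
\mathbb E[\Lambda\,\zeta(\beta W_T)]=\mathbb E\int_{X_k}\zeta(z)\,dz.\tag{18}
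$$
Take $\zeta=|\Phi r(\tau)|^2$. By (13) and (17),
$$\mathbb E\int_{X_k}|\Phi r(\tau)|^2dz\le2\,\mathbb E[\Lambda Y^2]+2\,\mathbb E[\Lambda S].$$
Taking $\zeta\equiv\|r(\tau)\|^2$ in (18) gives $\mathbb E[\Lambda\|r(\tau)\|^2]\le|X_k|\,\mathcal E^2$, with a constant independent of $\delta$. Using (17) once more,
$$
\begin{aligned}
\mathbb E\int_{X_k}|\Phi r(T)|^2dz&\le4\,\mathbb E[\Lambda Y^2]+4\,\mathbb E[\Lambda S]+2|X_k|\,\mathbb ES\\
&\le4\,\mathbb E[\Lambda Y^2]+6|X_k|\kappa(\delta)\,\mathcal E^2+C\,\mathbb E[(1+\Lambda)Z].
\end{aligned}
$$
Fix $\delta$ so that $6C_2|X_k|\kappa(\delta)\le\frac12$. Then (16) becomes
$$
\mathcal E^2\le C\big(\|r(0)\|^2+\mathbb E\|h\|^2+\mathbb E[\Lambda Y^2]+\mathbb E[(1+\Lambda)Z]\big).\tag{19}
$$

**Step 4: removing the weight.** On $\mathbb T^n$ the variable $\Lambda$ is bounded. So (19) and Lemma 7 give (3) with $q=1$, and $\rho_0$ has not been used.

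On $\mathbb R^n$ put $\nu=\delta/T$. By (18),
$$
\mathbb E\Lambda^{1+\nu}=(2\pi\beta^2\delta)^{n\nu/2}\int_{X_k}\mathbb E\exp\Big(\frac{|z-\beta W_\tau|^2}{2\beta^2T}\Big)dz .
$$
This is finite because $\tau<T$ and $X_k$ is bounded. Let $q=1+T/\delta$, the exponent conjugate to $1+\nu$. Hölder's inequality and Lemma 7 give
$$\mathbb E[\Lambda Y^2]\le C\|Y\|_{L^{2q}(\Omega)}^2,\qquad\mathbb E[(1+\Lambda)Z]\le C\|h\|^2_{L^{2q}(\Omega;L^2)} .$$
Inserting these bounds in (19) proves (3). ∎

## 5. Proof of Theorem 3

**Lemma 8.** *Let $\beta\ne0$, and let $\rho_1,\rho_2$ be energy class solutions of the first equation of (1) with $|\rho_i|,|b_i|\le M$. For each $t\in(0,T]$, the functions $\rho_i(t)$ are continuous on $X$, and*
$$\|\bar\rho(t,x_0)\|_{L^\infty(\Omega)}=\|\bar\rho(t)\|_{L^\infty(\Omega\times X)} .$$

*Proof.* We use the heat kernel bounds $\|\nabla P_sw\|_\infty\le Cs^{-1/2}\|w\|_\infty$ and $\|\Delta P_sw\|_\infty\le Cs^{-1}\|w\|_\infty$. The flux $m_ib_i^\sharp$ is bounded, so Duhamel's formula gives
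$$\|m_i(t)-P_\ell m_i(t-\ell)\|_\infty\le C\ell^{1/2}\qquad(0<\ell\le t).$$
Thus $m_i(t)$ is a uniform limit of continuous functions. For $\delta\le\ell/2$, apply this estimate at the times $t$ and $t-\delta$, both starting from $t-\ell$. We get $\|m_i(t)-m_i(t-\delta)\|_\infty\le C(\delta/\ell+\ell^{1/2})$. With $\ell=\delta^{2/3}$,
$$
\|m_i(t)-m_i(t-\delta)\|_\infty\le C\delta^{1/3}\qquad\big(\delta\le\min(1/8,t^{3/2})\big),\tag{20}
$$
where $C$ is deterministic.

Let $c=\|\bar\rho(t,x_0)\|_{L^\infty(\Omega)}$. By (20),
$$|r(t-\delta,x_0-\beta W_t)|\le c+2C\delta^{1/3}\quad\text{a.s.}$$
The function $r(t-\delta)$ is $\mathcal F_{t-\delta}$-measurable, and the conditional law of $x_0-\beta W_t$ given $\mathcal F_{t-\delta}$ has a positive density on $X$. Hence $\|r(t-\delta)\|_\infty\le c+2C\delta^{1/3}$ a.s. Use (20) again and let $\delta\to0$ to get $\|r(t)\|_\infty\le c$ a.s. The reverse inequality follows from continuity. ∎

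**Proof of (a).** For probability densities, $\|\bar\rho(t)\|^2\le2\|\bar\rho(t)\|_\infty$. So $\|\bar\rho(0)\|^2\le2M$, and Lemma 8 gives $D\le\sqrt2\,d$. Apply Theorem 2. If $d=0$, the solutions agree on $(0,T]$, and at $t=0$ by continuity.

**Proof of (b).** Lemma 8 gives $r(T)=0$. Take $g=0$ and $h=\bar u(T)$. By (a), it suffices to show that $h=0$.

Apply the proof of Lemma 7 with $\delta=\delta_0$. Here $\alpha\le\|\nabla h\|^2$ and $\|r\|^2\le2M$, so $Z$ and $I$ are bounded. By (15), $y$ is bounded on $[T-\delta_0,T]$ by a deterministic constant.

Now let $\delta\to0$ and $\tau=T-\delta$. Write $o(1)$ for quantities bounded by deterministic numbers tending to zero, uniformly for a.e. $t\in[\tau,T]$. Since $h$ is deterministic,
$$\mathbb E_tP_{T-t}h^\sharp=(P_{(1+\beta^2)(T-t)}h)(\cdot+\beta W_t).$$
Hence (7) and (8) give
$$
\|\nabla v(t)-\nabla h(\cdot+\beta W_t)\|=o(1).\tag{21}
$$
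By (20) and $r(T)=0$, we also have $\|r(t)\|^2\le2\|r(t)\|_\infty=o(1)$. Test the pathwise equation for $r$ with $\zeta=h(\cdot+\beta W_\tau)\in H^2$. This yields
$$
Q:=-\frac1\delta\langle r(\tau),\zeta\rangle=\frac1\delta\int_\tau^T\langle m_2e,\nabla\zeta\rangle\,dt+o(1).\tag{22}
$$

The variable $Q$ is $\mathcal F_\tau$-measurable. The events
$$
E_1=\{|W_t-W_\tau|\ge1/\delta\ \text{ for }\tau+\delta^2\le t\le T\},\qquad E_2=\{|W_t-W_\tau|\le\delta\ \text{ for }\tau\le t\le T\}
$$
have positive probability and are independent of $\mathcal F_\tau$. So an $\mathcal F_\tau$-measurable inequality that holds a.s. on one of them holds a.s. on $\Omega$.

On $E_1$, for $t\ge\tau+\delta^2$, (B) and (21) give
$$|\langle m_2e,\nabla\zeta\rangle|\le M^2\int|\nabla h(x+\beta(W_t-W_\tau))|\,|\nabla h(x)|\,dx+o(1)=o(1),$$
because $\nabla h\in L^2(\mathbb R^n)$. For the remaining times the integrand in (22) is bounded. Thus $|Q|\le o(1)$ on $E_1$, and hence a.s.

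On $E_2$, (21) gives $\|\nabla v(t)-\nabla\zeta\|=o(1)$. By (B), (20) and (22),
$$\varsigma Q\ge M^{-1}\int m_2(\tau)|\nabla\zeta|^2dx-o(1)=M^{-1}\int\rho_2(\tau)|\nabla h|^2dx-o(1).$$
The inequality between the outer terms is $\mathcal F_\tau$-measurable, so it also holds a.s. Combining the two bounds and letting $\delta\to0$ gives $\int\rho_2(T)|\nabla h|^2=0$. Since $\rho_2(T)>0$ a.e. and $h\in L^2(\mathbb R^n)$, we get $h=0$.

**Proof of (c).** The equations (4) still hold, with $f$ now including $(G_1-G_2)^\sharp$. Lemma 8 and continuity in time give $r\equiv0$. Hence $\operatorname{div}(m_2e)=0$ for a.e. $(t,\omega)$. Testing with $v$ and using (B) gives $\int m_2|\nabla v|^2=0$, so $v\equiv0$. Uniqueness of the semimartingale decomposition in (4) gives $V=0$ and $f=0$. Since $\rho_1=\rho_2$ and $u_1=u_2$, we have $f=(G_1-G_2)^\sharp$. Therefore $G_1=G_2$. ∎

## 6. Proof of Theorem 4

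**(a)** Let $\rho_0$ be the standard Gaussian density on $\mathbb R^n$, or $\rho_0=1$ on $\mathbb T^n$. Choose linearly independent $\vartheta_0,\dots,\vartheta_N\in C_c^\infty(X)$ with integral zero and $\sum_k\|\vartheta_k\|_\infty\le\frac12$. For $a$ in the unit sphere $S^N\subset\mathbb R^{N+1}$, set
$$w^a(t)=-\log\Big(1+P_{T-t}\sum_ka_k\vartheta_k\Big),\qquad\zeta^a=w^a(0)-w^{-a}(0).$$
By the Cole–Hopf transformation, $\partial_tw^a+\frac12\Delta w^a-\frac12|\nabla w^a|^2=0$. The function $P_T\sum a_k\vartheta_k$ is nonzero and has integral zero, so $\zeta^a$ is not constant. By compactness of $S^N$,
$$c(a):=\int\rho_0|\nabla\zeta^a|^2dx\ge c_0>0 .$$

Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $0<\varepsilon<T/2$ put $u^a=\chi(t/\varepsilon)w^a$, and let $\rho^a$ solve
$$\partial_t\rho^a=\tfrac12\Delta\rho^a+\operatorname{div}(\rho^a\nabla u^a),\qquad\rho^a(0)=\rho_0 .$$
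The drifts are bounded uniformly in $a$ and $\varepsilon$. So, as in (6), $\|\rho^a(t)-\rho_0\|\to0$ as $t\to0$, uniformly in $a$ and $\varepsilon$. Test the equations for $\rho^{\pm a}$ with $\zeta^a$. Uniformly in $a\in S^N$ and $t\in[\varepsilon,2\varepsilon]$,
$$\langle\rho^a(t)-\rho^{-a}(t),\zeta^a\rangle=-c(a)\int_0^t\chi(s/\varepsilon)\,ds+o(\varepsilon)\le-c_0\varepsilon+o(\varepsilon).$$
Fix $\varepsilon$ small. Then $\|\rho^a(t)-\rho^{-a}(t)\|$ is bounded below by a positive constant for all $a\in S^N$ and $t\in[\varepsilon,2\varepsilon]$.

By the energy estimate, the map $a\mapsto(\langle\rho^a(T),\varphi_k\rangle)_{k=1}^N$ is continuous from $S^N$ to $\mathbb R^N$. By the Borsuk–Ulam theorem, it takes the same value at some pair $a,-a$. Let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be the corresponding functions, and let $U_i=0$. The residuals
$$R_i=-\big(\partial_tu_i+\tfrac12\Delta u_i-\tfrac12|\nabla u_i|^2\big)$$
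are bounded in $L^2(X)$ and vanish for $t\notin[\varepsilon,2\varepsilon]$. Define $K=0$ outside this time interval, and inside it
$$K(t,x,y)=\frac{(R_1-R_2)(t,x)\,\bar\rho(t,y)}{\|\bar\rho(t)\|^2}.$$
Then $K\in L^\infty(0,T;L^2(X\times X))$. With $G=R_2-\int K\rho_2\,dy$, we have $G+\int K\rho_i\,dy=R_i$ for $i=1,2$. So both triples solve (1) with the same Hamiltonian.

The spatial derivatives of $u_i$ are bounded, and $\rho_i$ is bounded by the maximum principle. Thus the pair is admissible for some $M$. The solutions are distinct, and they have the same initial density, the same terminal cost $0$ and the same $N$ measurements.

**(b)** Take a pair from (a) and reverse the change of variables of Section 2. By Itô's formula, the triples
$$\big(\rho_i,\ u_i,\ -\beta\nabla u_i\big)(t,x-\beta W_t)$$
solve (1) with the adapted coefficients $G(t,x-\beta W_t)$ and $K(t,x-\beta W_t,y-\beta W_t)$. They are distinct and admissible, and they have the same initial density and terminal cost. ∎
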